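\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{pr}[1]{\par\medskip\noindent{\bf Proof of #1.\ }}{\hfill\qed\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\uU}{\underline{U}}
\newcommand{\Tm}{T_{\max}}

\title[Critical mass and boundary collapse]{Critical mass, entropy production and boundary collapse in the fully parabolic quasilinear Keller--Segel system}
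\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the fully parabolic Keller--Segel system with diffusion $(1+u)^{-p}$ and sensitivity $u(1+u)^{-q}$ on the whole critical line $q-p=1-2/n$, in an arbitrary smooth bounded domain of dimension $n\ge3$ and without symmetry assumptions. The critical mass is one half of the Lane--Emden mass. Below it all solutions are bounded. At the critical mass all solutions are global, and in strictly mean convex domains some are unbounded. For every larger mass, finite-time blow-up occurs if and only if $q<1$. More precisely, open sets of initial data lead to collapse into a single Dirac mass on the boundary, at the exact rate $(T-t)^{-\max\{n/2,\,1/(1-q)\}}$. The weight of the collapse is not quantized.
\end{abstract}
\maketitle

\section{Introduction}
Chemotactic aggregation results from a competition between diffusion and attraction. When the two effects have the same scaling, one expects the total mass to decide the outcome. The entropy and its production, which is a relative Fisher information, are the main tools for testing this expectation.

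Let $\Omega\subset\R^n$ be a smooth bounded domain with outer normal $\nu$. We consider
\begin{equation}\label{KS}
\begin{cases}
u_t=\nabla\cdot(D(u)\nabla u-S(u)\nabla v)&\text{in }\Omega\times(0,T),\\
v_t=\Delta v-v+u&\text{in }\Omega\times(0,T),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&\text{in }\Omega,
\end{cases}
\end{equation}
with the critical nonlinearities
\begin{equation}\label{crit}
D(u)=(1+u)^{-p},\qquad S(u)=u(1+u)^{-q},\qquad q-p=1-\frac2n .
\end{equation}

Cie\'slak, Fujie and Hosono \cite{CFH} ask, for $n=1$, whether a critical mass exists along this line. They use a nonlinear Fisher information to prove global existence for $(p,q)=(2,1)$; the case $(1,0)$ goes back to \cite{CF}. Cao and Fuest \cite{CaFu} have since proved boundedness for $n=1$ and all $q\ge1$. For $n=2$ and $p=q=0$ the threshold for boundedness is $4\pi$, see \cite{NSY,HW}.

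For $n\ge3$ the picture is less complete. For degenerate diffusion and $q=0$, the critical mass in $\R^n$ was found by Blanchet, Carrillo and Lauren\c{c}ot \cite{BCL} in the parabolic--elliptic case. Global existence below a variational threshold in the fully parabolic case is proved in \cite{BL,Mi}; see \cite{LW} for a related model with indirect signal production. The closest blow-up result is due to Lauren\c{c}ot and Mizoguchi \cite{LM}. It concerns radial solutions with $q=0$ and $n\in\{3,4\}$. Other values of $q$ have been treated for parabolic--elliptic simplifications \cite{Wi22,CG}. We are not aware of a result in the literature that gives finite-time blow-up for \eqref{KS}--\eqref{crit} with $n\geq3$ in a general domain, or that determines a blow-up rate.

In the present paper we determine the critical mass for all $n\ge3$, all exponents \eqref{crit} and all smooth bounded domains. Our main contribution is the proof of finite-time blow-up above this mass, together with a description of the singularity. The results are stated in Section~\ref{s:main}.

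Known blow-up proofs for the fully parabolic problem bound the entropy production from below by a superlinear power of the entropy \cite{Wi13}, or use virial identities \cite{LM}. At a curved boundary, the errors in the underlying Pohozaev identity may be as large as the entropy itself. We proceed differently. Concentrated stationary states all have the same mass, so a core carrying more mass must produce entropy at the full scaling rate. The difficulty is that a shrinking core could shed its excess mass. We show that it cannot: after rescaling, the first equation in \eqref{KS} has an almost sharp front, and the drift pushes this front inward faster than the core shrinks. The idea of working slightly above the threshold, where the variational structure keeps a solution near the ground state, is borrowed from the mass-critical Schr\"odinger equation \cite{We,MR}.

Section~\ref{s:ineq} contains the functional inequalities and Section~\ref{s:apriori} the a priori estimates. Global solutions are studied in Section~\ref{s:global}. The two key estimates are proved in Section~\ref{s:key} and applied in Section~\ref{s:blow}.

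\section{The critical mass and the main results}\label{s:main}
Throughout, $n\ge3$ and \eqref{crit} holds. We put
\[
\beta:=1-\frac2n,\qquad\gamma:=1+\beta,\qquad\theta:=\min\{2,n(1-q)\},\qquad 2^*:=\frac{2n}{n-2}.
\]
For $M>0$ let $\cX_M$ be the set of nonnegative $(u_0,v_0)\in(W^{1,\infty}(\Omega))^2$ with $\int_\Omega u_0=M$. Such data generate a unique classical solution on a maximal interval $[0,\Tm)$, see \cite{Am,TW}. It is continuous with values in $(W^{1,s}(\Omega))^2$, $n<s<\infty$, and smooth and positive for $t>0$. If $\Tm<\infty$, then $u$ is unbounded. Moreover, $\int u=M$, $\int v\le\max\{M,\int v_0\}$ and
\[
\frac{d}{dt}\cL(u,v)+\cD(u,v)=0,
\]
where $G(s):=\int_1^s\int_1^\sigma\frac{D(\tau)}{S(\tau)}\,d\tau\,d\sigma$ and
\begin{align*}
\cL(u,v)&:=\int_\Omega G(u)-\int_\Omega uv+\frac12\|v\|_{H^1}^2,\\
\cD(u,v)&:=\int_\Omega|\Delta v-v+u|^2+\int_\Omega S(u)\Big|\frac{D(u)}{S(u)}\nabla u-\nabla v\Big|^2 .
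\end{align*}

Let $\zeta$ be the positive radial solution of $-\Delta\zeta=\zeta^{n/(n-2)}$ in the unit ball which vanishes on its boundary, extended by zero. Let $\Gamma$ be the Newtonian kernel. Define
\[
Q:=\beta^{-n/2}\zeta^{n/(n-2)},\qquad W:=\Gamma*Q,\qquad M_*:=\frac12\int_{\R^n}Q .
\]
If $\Lambda$ is the value of $W$ on the unit sphere, then $Q^\beta=\beta(W-\Lambda)_+$. The number $M_*$ depends only on $n$.

\begin{theorem}\label{T1}
Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded domain and assume \eqref{crit}.
\begin{itemize}
\item[(i)] If $M<M_*$, all solutions with data in $\cX_M$ are global and bounded.
\item[(ii)] If $M=M_*$, all these solutions are global. If $\partial\Omega$ has positive mean curvature, some of them are unbounded.
\item[(iii)] If $M>M_*$, some of these solutions blow up in finite time if and only if $q<1$.
\end{itemize}
\end{theorem}

The blow-up assertion follows from a more precise statement.

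\begin{theorem}\label{T2}
Assume in addition that $q<1$ and $M>M_*$. There is $\delta\in(0,M-M_*)$ with the following property. For all $m\in(M_*,M_*+\delta)$, $x_0\in\partial\Omega$ and $\kappa>0$ there is a nonempty relatively open subset of $\cX_M$ whose solutions have $T:=\Tm<\kappa$ and satisfy:
\begin{itemize}
\item[(a)] $c(T-t)^{-n/\theta}\le\|u(t)\|_{L^\infty}\le C(T-t)^{-n/\theta}$ on $(0,T)$, with $c,C>0$;
\item[(b)] there is $x_*\in\partial\Omega$ with $|x_*-x_0|<\kappa$ such that $u$ stays bounded outside each neighborhood of $x_*$;
\item[(c)] $u(t)\rightharpoonup m_*\delta_{x_*}+f$ as measures on $\bar\Omega$ when $t\to T$, where $f\in L^1(\Omega)$ and $|m_*-m|\le\kappa$.
\end{itemize}
\end{theorem}

\begin{rem}
The exponent $n/\theta$ equals $n/2$ for $p\le0$, where the relaxation of the signal limits the collapse. It equals $1/(1-q)$ for $p>0$, where the mobility of the cells does. By (c), the weights of collapses are dense in an interval.
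\end{rem}

\begin{rem}
Part (i) of Theorem~\ref{T1} is of the same variational nature as \cite{BL,Mi,LW}. Global existence for $q\ge1$ is known \cite{Wi19}, and we include its short proof for completeness. We do not claim that every blow-up solution behaves as in Theorem~\ref{T2}.
\end{rem}

We now fix notation. For $a\in\bar\Omega$ and $r\in(0,1]$, working \emph{in the frame} $(a,r)$ means passing to
\[
U(y)=r^nu(a+ry),\qquad V(y)=r^{n-2}v(a+ry),\qquad y\in\Omega_{a,r}:=(\Omega-a)/r .
\]
Balls are intersected with the relevant domain, and $B_R:=B(0,R)$. In the time $\tau=r^{-n(1-q)}(t-t_0)$ the first equation becomes
\begin{equation}\label{resc}
U_\tau=\nabla\cdot(D_r(U)\nabla U-S_r(U)\nabla V),
\end{equation}
where $D_r(U):=(r^n+U)^{-p}$ and $S_r(U):=U(r^n+U)^{-q}$. Constants may depend on $\Omega$, $q$ and $M$, but never on the frame.

If $r_j\to0$ and $a_j\in\partial\Omega$, a subsequence of $\Omega_{a_j,r_j}$ converges locally smoothly to a half-space $\Pi$. If $\operatorname{dist}(a_j,\partial\Omega)/r_j\to\infty$, the limit is $\Pi=\R^n$. We write $\tilde F$ for the even extension of a function $F$ on $\Pi$, with $\tilde F=F$ in the second case.

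\section{Related functional inequalities}\label{s:ineq}
The kernel $\mathcal G_s$ of the Neumann semigroup $e^{s(\Delta-1)}$ obeys the classical bounds
\begin{equation}\label{heat}
|\nabla_x^k\mathcal G_s(x,y)|\le Cs^{-(n+k)/2}e^{-c|x-y|^2/s},\qquad k=0,1,2 .
\end{equation}
Hence the kernel of $\cK_r:=(r^2-\Delta)^{-1}$ on $\Omega_{a,r}$ lies between $0$ and $C|x-y|^{2-n}$, and its gradient is $O(|x-y|^{1-n})$. By scaling,
\begin{equation}\label{sob}
\|\phi\|_{2^*}^2\le C(\|\nabla\phi\|_2^2+r^2\|\phi\|_2^2)\quad\text{on }\Omega_{a,r}.
\end{equation}
Set
\[
\cH(F):=\frac1{\beta\gamma}\int F^\gamma,\qquad\cI(F):=\frac12\int F\cK_rF,\qquad h_*:=\frac1{2\beta\gamma}\int_{\R^n}Q^\gamma,
\]
with $r=1$ on $\Omega$ itself. Passing to the frame $(a,r)$ multiplies both functionals by $r^{n-2}$. By \eqref{sob} and interpolation,
\begin{equation}\label{rough}
\cI(F)\le C\|F\|_{2n/(n+2)}^2\le C\|F\|_1^{2/n}\cH(F).
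\end{equation}
Since $G''(s)=(1+s)^\beta/s$, we have $|G(s)-s^\gamma/(\beta\gamma)|\le C(1+s)$. Therefore
\begin{equation}\label{split}
\cL(u,v)=\cH(u)-\cI(u)+\tfrac12\|v-\cK_1u\|_{H^1}^2+O(1).
\end{equation}

We shall use the sharp inequality of \cite[Section 3]{BCL}. In our normalization it states that, for nonnegative $F\in L^1\cap L^\gamma(\R^n)$,
\begin{equation}\label{HLS}
\frac12\int F\,(\Gamma*F)\le\Big(\frac{\|F\|_1}{2M_*}\Big)^{2/n}\cH(F),
\end{equation}
with equality exactly for multiples of translated dilations of $Q$. Here is its counterpart in $\Omega$.

\begin{prop}\label{P:var}
Let $L\ge0$, and let $f_j\ge0$ be bounded in $L^1(\Omega)$, with $\cH(f_j)\to\infty$ and $\limsup\int(f_j-L)_+\le\mu$. Then
\begin{equation}\label{sharp}
\limsup_{j\to\infty}\frac{\cI(f_j)}{\cH(f_j)}\le\Big(\frac{\mu}{M_*}\Big)^{2/n}.
\end{equation}
Suppose that $\mu=M_*$ and $\cI(f_j)/\cH(f_j)\to1$, and let $r_j^{n-2}\cH(f_j)\to h_*$. Then, along a subsequence, there are $a_j\in\partial\Omega$ such that the densities $F_j$ in the frames $(a_j,r_j)$ satisfy
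\[
\|F_j-Q\|_\gamma+\|F_j-Q\|_{2n/(n+2)}+\|\cK_{r_j}F_j-W\|_{2^*}\to0 .
\]
\end{prop}

\begin{lem}\label{L:cont}
Let $r_j\to0$ and $\Omega_{a_j,r_j}\to\Pi$. Let $F_j\geq0$ be tight and bounded in $L^1\cap L^\gamma$, with weak limit $F$. Then $\cK_{r_j}F_j\to\Gamma*\tilde F$ locally in $L^s$ for $s<2^*$, and $\cI(F_j)\to\frac12\int_\Pi F\,(\Gamma*\tilde F)$.
\end{lem}
\begin{proof}
The functions $\cK_{r_j}F_j$ are bounded in $L^{2^*}$, and their gradients are bounded in $L^2$. Every limit solves the Neumann problem $-\Delta V=F$ in $\Pi$. By reflection and Liouville's theorem it equals $\Gamma*\tilde F$. Rellich's theorem gives the first claim. The second follows because $\gamma/(\gamma-1)<2^*$ and the tails of $F_j$ are uniformly small in $L^{2n/(n+2)}$.
\end{proof}

\begin{pr}{Proposition~\ref{P:var}}
We use concentration--compactness \cite{Li}. After rescaling, $\min\{f_j,L\}$ tends to zero in every $L^s$ with $s>1$, so we may take $L=0$. Let $\Theta$ be the larger of $1$ and the supremum of $\limsup\cI(f_j)/\cH(f_j)$ over all sequences with $\|f_j\|_1\to M_*$ and $\cH(f_j)\to\infty$. By \eqref{rough} it is finite. By homogeneity and \eqref{rough},
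\begin{equation}\label{Theta}
\cI(F_j)\le\Theta(\|F_j\|_1/M_*)^{2/n}\cH(F_j)+o(1)
\end{equation}
whenever $r_j\to0$ and $F_j\ge0$ is bounded in $L^1\cap L^\gamma(\Omega_{a_j,r_j})$.

Consider a sequence with $\|f_j\|_1\to M_*$, $\cH(f_j)\to\infty$ and $\cI(f_j)/\cH(f_j)\to\Theta$. If $\Theta>1$, a diagonal argument provides one. Rescale so that $\cH(F_j)\to h_*$. The contributions of $|x-y|<1/R$ and $|x-y|>R$ to $\cI(F_j)$ are uniformly small for large $R$, by Young's inequality and the mass bound respectively. Hence some unit balls carry a mass bounded away from zero. We center the frames at these balls if their distance to the boundary tends to infinity, and at the nearest boundary points otherwise. Along a subsequence, $F_j\rightharpoonup F\ne0$ on a limit domain $\Pi$.

Put $\mu_1=\int F$ and $h_1=\cH(F)$. Choose $R_j\to\infty$ so slowly that the mass of $F_j\mathbf 1_{B_{R_j}}$ tends to $\mu_1$. This part of $F_j$ is tight, so its interaction with the rest tends to zero. Apply Lemma~\ref{L:cont} and \eqref{HLS} to this part, and \eqref{Theta} to the rest. We get
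\[
\Theta h_*\le(\mu_1/\hat M)^{2/n}h_1+\Theta(1-\mu_1/M_*)^{2/n}(h_*-h_1),
\]
where $\hat M=M_*$ for a half-space and $\hat M=2M_*$ for $\R^n$. Since $0<\mu_1\le M_*$ and $0<h_1\le h_*$, this forces $h_1=h_*$, $\Theta=1$ and $\mu_1=\hat M=M_*$. In particular \eqref{sharp} holds.

Under the additional assumptions, \eqref{sharp} gives $\|f_j\|_1\to M_*$, so the above argument applies. As $h_1=h_*$, the convergence is strong in $L^\gamma$, hence also in $L^{2n/(n+2)}$. The function $\tilde F$ is an even optimizer of \eqref{HLS} with the same $L^1$ and $L^\gamma$ norms as $Q$. Thus it is a translate of $Q$ along $\partial\Pi$, and we shift $a_j$ accordingly. Finally, $\|\cK_{r_j}(F_j-Q)\|_{2^*}\to0$ by \eqref{sob}, and $\|\cK_{r_j}Q-W\|_{2^*}\to0$ by Lemma~\ref{L:cont} and the bound $\cK_{r_j}Q\le CW$.
\end{pr}

We also need the classification of stationary states.

\begin{lem}\label{L:stat}
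Let $0\le F\in L^1\cap L^\infty(\R^n)$ be nontrivial, with $F^\gamma\in H^1_{\rm loc}$ and $\nabla F^\gamma=\gamma F\,\nabla\Gamma*F$. Then $\int F=2M_*$.
\end{lem}
\begin{proof}
By \cite[Theorem 2.2 and Lemma 2.3]{CHVY}, every such $F$ is continuous and radially nonincreasing about some point. So $F^\beta/\beta-\Gamma*F$ is constant on $\{F>0\}$. If this set were $\R^n$, the constant would be zero and $F\ge c|x|^{-n}$ at infinity, which is impossible. Hence the set is a ball, and a multiple of $F^\beta$ solves the Lane--Emden problem there. By scaling and uniqueness for the radial ODE, $F$ is a translate of $\lambda^nQ(\lambda\,\cdot)$ for some $\lambda>0$.
\end{proof}

\section{A priori estimates}\label{s:apriori}
The two equations in \eqref{KS} have different time scales. We therefore need a version of De Giorgi's iteration that does not depend on the length of the time interval.

\begin{lem}\label{L:DG}
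Let $U\ge0$ be a subsolution of \eqref{resc}, continuous for $0\le\tau\le\tau_1$ and classical for $\tau>0$, with $\partial_\nu U=\partial_\nu V=0$. Let $\xi(y,\tau)$ be Lipschitz with $|\nabla\xi|,|\xi_\tau|\le1$, and suppose $U,|\nabla V|\le K$ on $\{\xi>s\}$. Let $\ell,d\in(0,1]$. If $U(\cdot,0)\le\ell$ on $\{\xi(\cdot,0)>s\}$ and
\[
\sup_\tau|\{y:U>\ell,\ \xi>s\}|\le c\,d^n\ell^N,
\]
then $U\le2\ell$ on $\{\xi>s+d\}$. Here $N:=n(1+|p|+2|q|)$ and $c=c(K)>0$.
\end{lem}
\begin{proof}
Put $\ell_j=(2-2^{-j})\ell$, $s_j=s+(1-2^{-j})d$ and $e_j=\sup_\tau|\{U>\ell_j,\ \xi>s_j\}|$. Let $\chi_j$ be the piecewise linear function of $\xi$ rising from $0$ at $s_j$ to $1$ at $s_{j+1}$. Set $g_j=(U-\ell_j)_+\chi_j$ and $b=|p|+2|q|$. For $\ell\le U\le K$ we have $c\ell^{|p|}\le D_r\le C\ell^{-|p|}$ and $S_r\le C\ell^{-|q|}$. Testing with $g_j\chi_j$ and using Young's inequality, we obtain
\[
\frac{d}{d\tau}\int g_j^2+c\ell^b\int(|\nabla g_j|^2+g_j^2)\le C4^jd^{-2}\ell^{-b}e_j .
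\]
By \eqref{sob}, $\int g_j^2\le Ce_j^{2/n}\int(|\nabla g_j|^2+g_j^2)$. Since $g_j(\cdot,0)=0$, an ODE comparison gives $\int g_j^2\le C4^jd^{-2}\ell^{-2b}e_j^{1+2/n}$ for all $\tau$. Hence
\[
e_{j+1}\le C16^jd^{-2}\ell^{-2b-2}e_j^{1+2/n},
\]
and the hypothesis on $e_0$ yields $e_j\to0$.
\end{proof}

With $Z:=\|v_0-\cK_1u_0\|_{W^{1,\infty}}$ we may write
\begin{equation}\label{duh}
v=\hat v+z,\qquad\hat v(t)=\int_0^\infty e^{s(\Delta-1)}u((t-s)_+)\,ds,\qquad\|z(t)\|_{W^{1,\infty}}\le CZ .
\end{equation}

\begin{lem}\label{L:eps}
There is $\eps_0>0$ with the following property. Let $x\in\bar\Omega$, $t<\Tm$, $\varrho\in(0,1]$ and $\varrho^{n-1}Z\le1$. Put $B=B(x,4\varrho)$ and $I=[(t-3\varrho^\theta)_+,t]$. Assume that
\[
u\le2\varrho^{-n}\ \text{on }B\times I,\qquad\sup_{s\in I}|\{u(s)>\varrho^{-n}/4\}\cap B|\le\eps_0\varrho^n,
\]
and that $u_0\le\varrho^{-n}/4$ on $B$ if $0\in I$. Then $u(x,t)\le\varrho^{-n}/2$.
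\end{lem}
\begin{proof}
Let $t_0=(t-2\varrho^\theta)_+$ and note that $\varrho^2\le\varrho^\theta$. In \eqref{duh}, use the pointwise bound on $u$ for $s\le\varrho^2$ and source points in $B$, and the mass bound elsewhere. Then \eqref{heat} gives $|\nabla v|\le C\varrho^{1-n}$ on $B(x,2\varrho)\times[t_0,t]$. Apply Lemma~\ref{L:DG} in the frame $(x,\varrho)$, with $s=0$, $d=1$ and $\ell=1/4$. If $t_0=0$, take $\xi=2-|y|$. Otherwise $\tau_1\ge2$, and we take $\xi=\min\{2-|y|,\tau\}$.
\end{proof}

\begin{cor}\label{C:bdd}
Let $T\le\Tm$. The function $u$ is bounded on $\Omega\times[0,T)$ if $\sup_{t<T}\cH(u(t))<\infty$. This is the case if $\sup_{t<T}\int(u-L)_+<M_*$ for some $L\ge0$.
\end{cor}
\begin{proof}
If $u$ is unbounded, there are $(x,t)$ with $u(x,t)=\max_{\bar\Omega\times[0,t]}u=\varrho^{-n}$ and $\varrho$ arbitrarily small. Since $|\{u(s)>\varrho^{-n}/4\}|\le C\varrho^{2n-2}\cH(u(s))$, this contradicts Lemma~\ref{L:eps}. The last claim follows from \eqref{split}, \eqref{sharp} and the monotonicity of $\cL$.
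\end{proof}

Next, a weighted entropy shows that a positive background cannot be removed quickly, however singular the solution is.

\begin{lem}\label{L:back}
Let $L>0$. Put $\psi(s)=s/L-1-\log(s/L)$ for $s\le L$ and $\psi(s)=0$ for $s\ge L$. If $u_0>0$ on $\bar\Omega$, then
\[
\int_\Omega\frac{\psi(u(t))}{(1+v(t))^2}\le e^{2t}\Big(\int_\Omega\psi(u_0)+C(L)(t+Z)\Big),\qquad t<\Tm .
\]
\end{lem}
\begin{proof}
With $g=g(v)=(1+v)^{-2}$, integration by parts gives
\begin{align*}
\frac{d}{dt}\int\psi g={}&-\int\psi''gD|\nabla u|^2+\int\big(\psi''gS-\psi'g'(D+1)\big)\nabla u\cdot\nabla v\\
&+\int(\psi'g'S-\psi g'')|\nabla v|^2+\int\psi g'(u-v).
\end{align*}
Only $\{u<L\}$ contributes. There $c\le D\le C$, $S\le Cu$, $\psi''=u^{-2}$ and $|\psi'|\le u^{-1}$. Also $g''\geq0$ and $0\le-g'=2g/(1+v)$. By Young's inequality,
\[
\frac{d}{dt}\int\psi g\le C\int g|\nabla v|^2+2\int\psi g .
\]
On the other hand, $\frac{d}{dt}\int\log(1+v)\ge\int g|\nabla v|^2-|\Omega|$. From \eqref{duh} we have $\|v(t)-v_0\|_1\le2Mt+CZ$. Thus $\int_0^t\!\int g|\nabla v|^2\le C(t+Z)$, and Gronwall's lemma concludes the proof.
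\end{proof}

\section{Global solutions}\label{s:global}
In this section we prove Theorem~\ref{T1}, apart from the assertion covered by Theorem~\ref{T2}. Unbounded solutions at the critical mass are obtained by the strategy of \cite{HW,Wi10}, which needs two lemmata. A steady state is a smooth positive pair with $v=\cK_1u$ and $G'(u)-v$ constant.

\begin{lem}\label{L:inf}
The functional $\cL$ is unbounded below on $\cX_{M_*}$.
\end{lem}
\begin{proof}
Take $a\in\partial\Omega$ at which the mean curvature is positive, and let $R=\operatorname{diam}\Omega/r$. For some $b>0$ and all $s\le R$,
\begin{equation}\label{area}
|\Omega_{a,r}\cap\{|y|=s\}|=\tfrac12|\{|y|=s\}|\,\big(1-brs+O(r^2s^2)\big).
\end{equation}
In the frame $(a,r)$ choose $V=W$ and $U=(1+O(r))Q$ of mass $M_*$. Put $e=\frac12|\nabla W|^2-Q^\gamma/\gamma$. Then $U^\gamma/(\beta\gamma)-U(W-\Lambda)=-(1+O(r^2))Q^\gamma/\gamma$. Equality in \eqref{HLS} gives $\frac12\int_{\R^n}e=\Lambda M_*$. Consequently
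\[
r^{n-2}\cL=-\frac{br}2\int_{|y|<R}|y|\,e+O\Big(r^2\int_{|y|<R}(1+|y|)^{4-2n}\Big)+O(r^{n-2}).
\]
For $n=3$ the first integral grows like $\log(1/r)$ and the errors are $O(r)$. For $n\ge4$ the errors are $o(r)$, and the radial identity $(\frac12W'^2+Q^\gamma/\gamma)'=-(n-1)W'^2/|y|$ yields
\[
\int_{\R^n}|y|\,e=\frac2{n+1}\int_{\R^n}|y|\,|\nabla W|^2>0 .
\]
In both cases $\cL\to-\infty$ as $r\to0$.
\end{proof}

\begin{lem}\label{L:steady}
If $\partial\Omega$ has positive mean curvature, then $\cL$ is bounded below on the steady states of mass $M_*$.
\end{lem}
\begin{proof}
Suppose that $\cL\to-\infty$ along a sequence of steady states. By \eqref{split} and \eqref{rough}, Proposition~\ref{P:var} provides frames $(a,r)$ in which $(U,V)\to(Q,W)$.

Let $\Phi(s)=(\beta s_+)^{1/\beta}$. We have $G'(s)=s^\beta/\beta+{\rm const}+O(s^{\beta-1})$ at infinity and $G'(s)=\log s+O(1)$ at zero. So there are constants $\Lambda_j$ with
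\[
U=\Phi(V-\Lambda_j)+O\big(r^n\exp(-r^{2-n}(\Lambda_j-V)_+)\big),
\]
and necessarily $\Lambda_j\to\Lambda$. The kernel bound gives
\[
\|\cK_rF\|_\infty\le C\|F\|_\infty^{(n-2)/(n+2)}\|F\|_{2n/(n+2)}^{4/(n+2)} .
\]
Since $U\le C(1+V^{n/(n-2)})$, it follows that $U$ is bounded, and then that $\|V-\cK_rQ\|_\infty\to0$. On the boundary, $|\partial_\nu W|\le Cr(1+|y|)^{2-n}$. Green's representation therefore gives $\|\cK_rQ-W\|_\infty\le Cr\log(1/r)$.

Thus $\phi:=V-W$ tends to zero uniformly. We change $r$ by a factor $1+o(1)$ to achieve $\Lambda_j=\Lambda$. Then we choose $a\in\partial\Omega$ so as to minimize $\omega:=\|\phi\|_\infty$. With $P=\Phi'(W-\Lambda)$ and $\alpha=\min\{1,2/(n-2)\}$,
\[
U=Q+P\phi+\mathcal R,\qquad|\mathcal R|\le C(\omega^{1+\alpha}+r^n)\mathbf 1_{B_2}+Ce^{-c/r}.
\]
The function $Y:=(n-2)W+y\cdot\nabla W=\int_{|y|}^\infty sQ(s)\,ds$ is nonnegative, vanishes for $|y|\ge1$, and satisfies
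\begin{equation}\label{Y}
\Delta Y+PY=(n-2)\Lambda P .
\end{equation}

We claim that $\omega=O(r\log(1/r))$. Otherwise $\phi=\cK_r(P\phi)+o(\omega)$ along a subsequence. By the kernel bounds, a further subsequence of $\phi/\omega$ converges uniformly to a nonzero limit. Its even extension is a decaying solution of $\Delta\phi_\infty+P\phi_\infty=0$. Expand it in spherical harmonics. In degree $0$ the regular solution is $Y-(n-2)\Lambda$, which does not decay. In degree $1$ it is $W'$. Since $W'<0$, Sturm comparison excludes higher degrees. Hence $\phi_\infty$ is a derivative of $W$ in a direction tangent to $\partial\Pi$. Moving $a$ by $O(r\omega)$ along $\partial\Omega$ then reduces $\|\phi\|_\infty$ to $o(\omega)$. This contradicts minimality and proves the claim.

It follows that $\|\mathcal R\|_1=o(r)$. We have $\Delta\phi+P\phi=r^2V-\mathcal R$, $\partial_\nu\phi=-\partial_\nu W$ and $\partial_\nu Y=O(r)$. By \eqref{Y} and Green's formula,
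\[
(n-2)\Lambda\int P\phi=\int_{\partial\Omega_{a,r}}YW'\,\frac{y\cdot\nu}{|y|}+o(r)\le o(r).
\]
Here we used $y\cdot\nu=\frac r2\sum_ik_iy_i^2+O(r^2|y|^3)$, where the principal curvatures $k_i$ have a positive sum. By \eqref{area}, $\int_{\Omega_{a,r}}Q\le M_*-cr$. So $M_*=\int U\le M_*-cr+o(r)$, which is absurd.
\end{proof}

\begin{pr}{Theorem~\ref{T1}}
Part (i) is Corollary~\ref{C:bdd} with $L=0$.

Let $M=M_*$ and suppose $\Tm<\infty$. We show that a residual mass survives; the same principle is used in the plane in \cite{CS}. After a shift in time, $u_0>0$. Use Lemma~\ref{L:back} with $L=1$, the bound on $\int v$ and Chebyshev's inequality. For each $t<\Tm$ they give a set of measure at least $|\Omega|/2$ on which $v\le C$ and $\psi(u)\le C$, so that $u\ge c$ there. Hence $\int(u-1)_+\le M_*-c'$ with $c'>0$, and Corollary~\ref{C:bdd} gives a contradiction.

A bounded global solution accumulates at a steady state of the same mass, with $\cL\le\cL(u_0,v_0)$. This follows from parabolic regularity and LaSalle's principle, cf.\ \cite{Wi10}. So Lemmata~\ref{L:inf} and~\ref{L:steady} complete the proof of (ii).

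If $q\ge1$, then $S\le1$ and
\[
\frac12\frac{d}{dt}\int(u^2+|\nabla v|^2)\le2\int u|\Delta v|-\int|\Delta v|^2\le\int u^2 .
\]
Since $\gamma<2$, Corollary~\ref{C:bdd} shows that all solutions are global. The rest of (iii) is contained in Theorem~\ref{T2}.
\end{pr}

\section{Entropy production and retention of mass}\label{s:key}
From now on $q<1$, so that $0<\theta\le2$ and $p<1$. A time interval of length $r^\theta$ has length $\tau_r:=r^{\theta-n(1-q)}\ge1$ in the variable $\tau$. Put $A_r(U)=\int_0^UD_r$ and $\sigma=\max\{1,1-q\}$. For $0\le U\le K$ we have, with constants depending on $K$,
\begin{equation}\label{elem}
U\le C\tau_rS_r(U),\qquad cU^\sigma\le S_r(U)\le C,\qquad A_r(U)\le C(r^n+U)^\beta S_r(U).
\end{equation}
For $q<0$, the first inequality follows from $(r^n+U)^q\le r^{nq}\le\tau_r$. The last one says that $A_r(U)\le CUD_r(U)$, which holds because $p<1$. The other cases are immediate.

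\subsection{Entropy production of an overloaded core}
\begin{prop}\label{P:prod}
For all $K,\kappa>0$ there are $c,r_1>0$ with the following property. Suppose that at some positive time, in a frame with $a\in\partial\Omega$ and $r\le r_1$,
\[
\|U\|_\infty,\ \|\nabla V\|_\infty,\ \|V\|_{2^*}\le K,\qquad\int_{B_6}U\ge M_*+\kappa .
\]
Then $\cD(u,v)\ge c\,r^{2-n-\theta}$.
\end{prop}
\begin{proof}
Scaling, $\theta\le2$ and the bound $U^2\le C\tau_rS_r(U)$ give
\[
\|\Delta V-r^2V+U\|_2^2+\Big\|\frac1\gamma\nabla(r^n+U)^\gamma-U\nabla V\Big\|_2^2\le Cr^{n-2+\theta}\cD .
\]
If the claim fails, both $r$ and the right-hand side tend to zero along a sequence. Then $(r^n+U)^\gamma$ is bounded in $H^1(B_R)$ for each $R$. Along a subsequence, $U$ converges a.e.\ to some $F\in L^1\cap L^\infty(\Pi)$, and $\nabla V$ converges weakly-$*$. As in Lemma~\ref{L:cont}, the limit of $V$ is $\Gamma*\tilde F$. So $\tilde F$ satisfies the assumptions of Lemma~\ref{L:stat}, although its mass is at least $2(M_*+\kappa)$.
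\end{proof}

\subsection{Retention of mass}
The next proposition is the crucial step. In it, the closeness parameter $\eps_1$ is fixed, while the loss of mass is a power of $r$.

\begin{prop}\label{P:ret}
For every $K$ there are $\eta\in(0,\frac14)$ and $\eps_1,r_1>0$ with the following property. Let $a\in\partial\Omega$, $r\le r_1$ and $[t_0,t_0+r^\theta]\subset(0,\Tm)$. Suppose that on this interval, in the fixed frame $(a,r)$,
\[
U,\ |\nabla V|\le K,\qquad\|U-Q\|_\gamma+\|\nabla V-\nabla W\|_{L^\infty(B_9)}\le\eps_1 .
\]
Then
\[
\min\Big\{\int_{B_{4-\eta/2}}U(\tau_r),\ \inf_{0\le\tau\le\tau_r}\int_{B_5}U(\tau)\Big\}\ge\int_{B_4}U(0)-r^2 .
\]
\end{prop}

\begin{pr}{Proposition~\ref{P:ret}}
\emph{Step 1. A subsolution.} Take smooth functions $\chi,\alpha$ with values in $[0,1]$. Let $\chi=1$ for $|y|\le4$ and $\chi=0$ for $|y|\ge4+\eta/16$. Let $\alpha=0$ for $|y|\le5$ and $\alpha=1$ for $|y|\ge6$. With $V$ given, let $\uU$ solve the scalar Neumann problem
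\[
\uU_\tau=\nabla\cdot(D_r(\uU)\nabla\uU-S_r(\uU)\nabla V)-\alpha\uU,\qquad\uU(0)=\chi U(0).
\]
By comparison $0\le\uU\le U$. For fixed $r$ the problem is thus uniformly parabolic with smooth coefficients, and $\uU$ exists on $[0,\tau_r]$.

Put $y_0=-r^{1/2}\nu(a)$ and
\[
\xi(y,\tau):=|y-y_0|+\eta\tau/\tau_r,\qquad k(s):=r^n+\sup_{\{\xi>s\}}\uU,
\]
where the supremum is over space and time. For boundary points with $|y|\le9$ we have $y\cdot\nu=O(r)$. Hence $\partial_\nu\xi\ge0$ there when $r$ is small. For small $r$ and $\eps_1$ we also have $\uU(0)=0$ on $\{\xi>4+\eta/8\}$, and
\[
\nabla V\cdot\nabla\xi\le-2c_0\quad\text{on }\{4<\xi<8\},\qquad c_0:=|W'(9)|/4 .
\]
By \eqref{elem} we can fix $\eta$ so that $\eta\uU/\tau_r\le\frac12c_0S_r(\uU)$.

\emph{Step 2. The exterior mass.} Let $\omega$ be smooth, concave and nondecreasing, with $\omega(\xi)=\xi$ for $\xi\le7$ and $\omega$ constant for $\xi\ge8$. For $s\in[4+\eta/8,4+\eta]$ and an integer $J\ge3$, set $P(\xi)=(\omega(\xi)-s)_+^J$. Then $\Delta(P(\xi))\le C_JP'/(\omega-s)$ on $\{\xi>s\}$. We test the equation with $P(\xi)$ and integrate the diffusion term by parts twice. The boundary term $-\int A_r(\uU)P'\partial_\nu\xi$ is nonpositive. By \eqref{elem},
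\[
\frac{d}{d\tau}\int\uU P+\int\alpha\uU P\le\int S_r(\uU)P'\Big(\frac{C_Jk(s)^\beta}{\omega-s}-\frac32c_0\Big).
\]
The bracket is at most $-c_0$ unless $\omega-s\le2C_Jk(s)^\beta/c_0$. On that set, $P'/(\omega-s)\le C_J'k(s)^{\beta(J-2)}$. Since $P'$ is supported in $B_9$, the function $X(\tau)=\int\uU P$ satisfies
\[
X'+\int\alpha\uU P+c_0\int S_r(\uU)P'\le C_Jk(s)^{\beta(J-1)},\qquad X(0)=0 .
\]
On $\{\xi>7\}$ we have $\alpha=1$. On $\{\xi\le7\}$ we have $S_r(\uU)P'\ge c\,\uU^\sigma P$. By Jensen's inequality and $X\le C_J$, the two integrals add up to at least $c_JX^\sigma$. Also $P\ge2^{-J}$ on the support of $\alpha$. For $d\in(0,1]$ we conclude that
\begin{align}
\sup_\tau\int_{\{\xi>s+d\}}\uU&\le C_Jd^{-J}k(s)^{\beta(J-1)/\sigma},\label{out}\\
\int_0^{\tau_r}\!\!\int\alpha\uU&\le C_J\tau_rk(s)^{\beta(J-1)}.\label{abs}
\end{align}

\emph{Step 3. The front.} Lemma~\ref{L:DG} and Chebyshev's inequality give
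\[
k(s+2d)\le r^n+C\Big(d^{-n}\sup_\tau\int_{\{\xi>s+d\}}\uU\Big)^{1/(N+1)} .
\]
(If the required level $\ell$ exceeds $1$, this follows from $\uU\le K$.) Insert \eqref{out} with $\beta(J-1)\ge2\sigma(N+1)$. As $k\le K+1$, there is $b>0$ such that
\begin{equation}\label{rec}
k(s+2d)\le r^n+Cd^{-b}k(s)^2 .
\end{equation}
Since $Q=0$ on $\{\xi>4\}$, we have $|\{\uU>\ell,\ \xi>4\}|\le(\eps_1/\ell)^\gamma$ at each time. By Lemma~\ref{L:DG}, $k(4+\eta/4)$ is as small as we wish once $\eps_1$ and $r_1$ are small.

Put $s_1=4+\eta/4$, $d_j=2^{-j}\eta/32$ and $s_{j+1}=s_j+2d_j$. Suppose $k(s_j)>2r^n$ for all $j$. Then \eqref{rec} gives $k(s_{j+1})\le2Cd_j^{-b}k(s_j)^2$, so $k(s_j)\to0$, a contradiction. Since $k$ is nonincreasing,
\[
k(4+5\eta/16)\le2r^n .
\]

\emph{Step 4. Conclusion.} Use \eqref{out} and \eqref{abs} once more, with $s=4+5\eta/16$, $d=\eta/16$ and $J$ large. Recall that $\tau_r$ is a fixed power of $r$. For small $r$, both right-hand sides are at most $r^2/2$. Hence, at every time, the mass of $\uU$ in $\{\xi\le4+3\eta/8\}$ is at least $\int_{B_4}U(0)-r^2$. This set lies in $B_5$, and for $\tau=\tau_r$ it lies in $B_{4-\eta/2}$. Since $U\ge\uU$, the claim follows.
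\end{pr}

\section{The case of a supercritical mass}\label{s:blow}
\begin{pr}{Theorem~\ref{T2}}
The constants will be fixed in this order: $K$; then $\eta,\eps_1$ from Proposition~\ref{P:ret}; then $\eps$; then $\delta$. Given $m$, we may decrease $\kappa$ so that
\[
M_*+2\kappa\le m\le M_*+\delta-\kappa,\qquad 24\kappa\le\eps_0 .
\]
The concentration scale $\rho$ of the data is chosen last.

\emph{Step 1. Initial data.} Let $L=(M-m)/|\Omega|$ and
\[
u^\rho(x)=L+c_\rho\,\rho^{-n}Q\Big(\frac{x-x_0}\rho\Big),
\]
where $c_\rho$ is determined by $\int u^\rho=M$. Then $c_\rho\to m/M_*$ as $\rho\to0$. We consider the nonempty open subset of $\cX_M$ given by
\[
\|u_0-u^\rho\|_\infty<\rho,\qquad Z=\|v_0-\cK_1u_0\|_{W^{1,\infty}}<\rho .
\]
Define $E(t)=-\cL(u(t),v(t))$, and define $r(t)$ by $r(t)^{n-2}\cH(u(t))=h_*$. By \eqref{split} and Lemma~\ref{L:cont}, uniformly on this set,
\[
\rho^{n-2}E(0)\to h_*\big((m/M_*)^2-(m/M_*)^\gamma\big)>0 .
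\]
Since $E(0)\le E(t)\le C\cH(u(t))+C$, we get $\sup_tr(t)\to0$ as $\rho\to0$. For small $\delta$ and $\rho$ we also have $\frac34\rho<r(0)<\rho$ and $u_0\le2\|Q\|_\infty r(0)^{-n}$.

In Lemma~\ref{L:back}, $\psi(s)\ge(L-s)_+^2/(2L^2)$. H\"older's inequality and the bound on $\int v$ give
\[
\int(L-u)_+\le L^{1/2}\int(L-u)_+^{1/2}\le C\Big(\int\frac{\psi(u)}{(1+v)^2}\Big)^{1/4}.
\]
So there is $T_0\in(0,\kappa/2)$, independent of small $\rho$, such that
\begin{equation}\label{upper}
\int(u-L)_+=m+\int(L-u)_+\le m+\kappa\quad\text{for }t<T_2:=\min\{2T_0,\Tm\}.
\end{equation}
We put $T_1=\min\{T_0,\Tm\}$ and may assume $\sup_t r(t)^\theta<T_0$.

\emph{Step 2. The core moves slowly.} Let $\eps\in(0,\frac14)$. We claim that, for small $\delta$ and then small $\rho$, there are points $a(t)\in\partial\Omega$ with the following two properties on $[0,T_2)$. First, in the frame $(a(t),r(t))$,
\begin{equation}\label{close}
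\|U(t)-Q\|_\gamma+\|V(t)-W\|_{2^*}+r(t)^{n-2}E(t)\le\eps .
\end{equation}
Second,
\begin{equation}\label{slow}
\Big|\frac{r(t')}{r(t)}-1\Big|+\frac{|a(t')-a(t)|}{r(t)}\le\eps\quad\text{if }|t'-t|\le r(t)^\theta .
\end{equation}

Consider any sequence of such states along which $\delta\to0$ and $r\to0$. By \eqref{split},
\[
0\le\frac E{\cH}=\frac{\cI}{\cH}-1-\frac{\|v-\cK_1u\|_{H^1}^2}{2\cH}+o(1).
\]
By \eqref{upper}, Proposition~\ref{P:var} applies with $\mu=M_*$ and the fixed level $M/|\Omega|\ge L$. Hence $\cI/\cH\to1$ and the other two quotients tend to zero. The compactness part of that proposition and \eqref{sob} prove \eqref{close}.

To prove \eqref{slow}, use \eqref{close} with some $\eps'\ll\eps$, and work in the frame of time $t$. Assume first that $r(\cdot)/r(t)\in[\frac12,2]$ between $t$ and $t'$. Then $|\int_t^{t'}\cD|\le C\eps'r^{2-n}$. If $\theta=2$, the first term in $\cD$ gives
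\[
\|V(t')-V(t)\|_2^2\le C\eps' .
\]
If $\theta<2$, then $0<q<1$ and $S(u)\le u^{1-q}$, so $\int_{B(a,Rr)}S(u)\le C_Rr^{n-\theta}$. The second term in $\cD$ and the Cauchy--Schwarz inequality then give
\[
\Big|\int(U(t')-U(t))\varphi\Big|^2\le C_\varphi\,\eps'\quad\text{for }\varphi\in C_c^\infty(\R^n).
\]
On the other hand, $(U,V)(t')$ is $C\eps'$-close to the copy of $(Q,W)$ with scale $r(t')/r(t)$ and center $(a(t')-a(t))/r(t)$. Suppose \eqref{slow} fails as $\eps'\to0$ and $r\to0$. In the limit, $W$ or $Q$ coincides on $\Pi$ either with zero or with a different copy of itself centered on $\partial\Pi$. This is impossible. Since $r(\cdot)$ is continuous and $\eps<\frac14$, a continuity argument removes the provisional assumption.

\emph{Step 3. Pointwise bounds.} We may assume $(1-\eps)^{-n}\le2$. We claim that
\begin{equation}\label{sup}
\|u(t)\|_\infty<K_0\,r(t)^{-n}\quad\text{on }[0,T_2),
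\end{equation}
with $K_0\geq16\|Q\|_\infty$ independent of $\eps,\delta,\rho$. Otherwise, at a first time $t$, we have $u(x,t)=K_0r(t)^{-n}=:\varrho^{-n}$ for some $x$. For large $K_0$ we have $3\varrho^\theta\le r(t)^\theta$. On the interval $I$ of Lemma~\ref{L:eps}, \eqref{slow} then gives
\[
u\le2\varrho^{-n},\qquad|\{u>\varrho^{-n}/4\}|\le C\varrho^{2n-2}r(t)^{2-n}=CK_0^{-\beta}\varrho^n .
\]
If $0\in I$, then also $u_0\le\varrho^{-n}/4$. For large $K_0$ this contradicts Lemma~\ref{L:eps}.

Split the integral in \eqref{duh} at $s=r(t)^2$. By \eqref{heat}, \eqref{slow} and \eqref{sup}, the rescaled gradient of $\hat v(t)$ is bounded in $C^{1/2}$ in terms of $K_0$. The rescaled $z$ tends to zero in $W^{1,\infty}$ with $\rho$. Now use the frame of time $t$ at the times in $[t,t+r(t)^\theta]\cap[0,T_2)$. By \eqref{close} and \eqref{slow},
\[
\|U\|_\infty,\ \|\nabla V\|_\infty,\ \|V\|_{2^*}\le K,
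\]
with $K$ independent of $\eps,\delta,\rho$. By interpolation, $\|U-Q\|_\gamma+\|\nabla V-\nabla W\|_{L^\infty(B_9)}$ tends to zero with $\eps$ and $\rho$. We fix $\eps\le\eta/10$ so that this quantity is at most $\eps_1$ for small $\rho$. This also fixes $\delta$. Since $u$ is bounded on these time intervals,
\begin{equation}\label{life}
t+r(t)^\theta<T_2\quad\text{for }t<T_1 .
\end{equation}

\emph{Step 4. The core keeps its mass.} Take any $t_0>0$ so small that $\|u(t_0)-u^\rho\|_\infty<\rho$ and $\frac34\rho<r(t_0)<\rho$. As long as $t_j<T_1$, let $t_{j+1}=t_j+r_j^\theta$, where $r_j=r(t_j)$ and $a_j=a(t_j)$. The intervals $[t_j,t_{j+1}]$ cover $[t_0,T_1)$, because $r(\cdot)$ is positive and continuous.

By \eqref{close}, $B(a_0,r_0)$ meets $B(x_0,\rho)$. Hence $B(a_0,4r_0)$ contains $B(x_0,\rho)$. For $\rho<L$ it therefore carries mass at least $m$ at time $t_0$. By \eqref{slow},
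\[
B(a_j,(4-\eta/2)r_j)\subset B(a_{j+1},4r_{j+1}),
\]
and $B(a_j,5r_j)\subset B(a(t),6r(t))$ for $t\in[t_j,t_{j+1}]$. We apply Proposition~\ref{P:ret} on each interval. The total loss is at most $\sum r_j^2\le\sum r_j^\theta\le2T_0<\kappa$. As $t_0$ is arbitrarily small,
\begin{equation}\label{lower}
\int_{B(a(t),6r(t))}u(t)\ge m-\kappa\ge M_*+\kappa\quad\text{on }(0,T_1).
\end{equation}

\emph{Step 5. Blow-up and its rate.} Proposition~\ref{P:prod} and \eqref{close} now yield
\begin{equation}\label{ode}
E'\ge c\,r^{2-n-\theta}\ge c\,E^{1+\theta/(n-2)}\quad\text{on }(0,T_1),
\end{equation}
with $c$ independent of $\rho$. Therefore $T_1-t\le CE(t)^{-\theta/(n-2)}$. Since $E(0)\to\infty$ as $\rho\to0$, we get $T_1<T_0$ for small $\rho$. This means that $T=\Tm=T_1<\kappa$.

Integrate the first inequality in \eqref{ode}, using \eqref{slow} and \eqref{life}. We find $E(t+r(t)^\theta)\ge c\,r(t)^{2-n}$. Consequently
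\begin{equation}\label{rate}
r(t)^\theta<T-t\le C\,r(t)^\theta .
\end{equation}
Since $\cH(u)\le C\|u\|_\infty^\beta$, we have $\|u\|_\infty\ge c\,r^{-n}$. Together with \eqref{sup}, this proves (a).

\emph{Step 6. The singularity.} By \eqref{rate}, $T-t_j$ and $r_j$ decay geometrically, with constants independent of $\rho$. By \eqref{slow}, $a(t)$ converges to some $x_*\in\partial\Omega$, and $|x_*-x_0|\le C\rho<\kappa$ for small $\rho$.

Fix $R>0$. By \eqref{upper} and \eqref{lower}, there is $t_R<T$ such that
\[
\int_{\Omega\setminus B(x_*,R)}(u-L)_+\le3\kappa\quad\text{on }[t_R,T).
\]
Suppose that $(|x-x_*|-R)_+^n\,u$ is unbounded. Choose $(x,t)$ at which it is very large and equal to its maximum over $\bar\Omega\times[0,t]$. Put $\varrho=u(x,t)^{-1/n}$, so that $\varrho\ll|x-x_*|-R$. Then $B=B(x,4\varrho)$ is disjoint from $B(x_*,R)$, and $u\le2\varrho^{-n}$ on $B\times[0,t]$. The set $\{u>\varrho^{-n}/4\}\cap B$ is empty up to time $t_R$. Afterwards its measure is at most $24\kappa\varrho^n\le\eps_0\varrho^n$. This contradicts Lemma~\ref{L:eps} and proves (b).

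By \eqref{heat} and \eqref{duh}, $\nabla v$ is also bounded away from $x_*$. So $\frac{d}{dt}\int u\varphi$ is bounded whenever $\varphi\in C^2(\bar\Omega)$ is constant near $x_*$ and $\partial_\nu\varphi=0$. Such functions are dense in $C(\bar\Omega)$. Hence $u(t)$ converges to a measure which has a locally bounded density away from $x_*$. Its atom at $x_*$ is at least $m-\kappa$ by \eqref{lower}, and at most $m+\kappa$ by \eqref{upper}. This proves (c).
\end{pr}

\end{document}
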